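# A Short Proof of Adequacy for Amaryllis: Splitting One Cylinder at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amaryllis is a recent probabilistic separation logic that combines independence and conditioning with dynamic allocation. Its main theorem is *adequacy*: if a weakest precondition prescribes a distribution for a program's return value, then the operational semantics produces that distribution. The theorem was established in Rocq, through a collecting semantics whose steps are built from conditioning, independent products and weighted sums of probability spaces.

In this paper, we prove the theorem directly from the definitions. We observe that the only spaces needed are finite lists of weighted, disjoint cylinders, and that on such a list a step just replaces one cylinder by its two halves. One induction on a natural number then turns an operational derivation into a run of the collecting semantics, and adequacy follows by unfolding the weakest precondition on that run.

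## 1 Introduction

Logics such as PSL [2], Lilac [3], Bluebell [4] and pcOL [5] make assertions about whole distributions of program states, and use separating conjunction to express independence. Lohse et al. [1] recently added dynamic allocation and Iris-style resources [6] to this line of work, in a logic called Amaryllis. Their main result is the following adequacy theorem:

$$
\text{if}\quad (e,\sigma)\Downarrow\mu \quad\text{and}\quad \vdash \mathsf{wp}\,(\lambda\_.\,e)\,\{V.\ V\sim\mu_V\},\qquad\text{then}\quad \mu_V=\pi_V(\mu).
$$

Here $\mu$ is a distribution of final values and states, and $\pi_V(\mu)$ is its marginal on values.

The difficulty is that the two hypotheses concern different semantics. The first uses an ordinary big-step relation. The second quantifies over runs of a *collecting semantics*, which transforms probability spaces, and it says nothing until such a run is exhibited. Lohse et al. connect the two by an equivalence theorem, over a general representation of spaces with growing domains. We show that a much smaller amount of theory suffices.

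**Contributions.**

1. We compute a step of the collecting semantics in closed form on a small class of spaces (Section 3).
2. We use this formula to turn every big-step derivation into a run with the same output distribution (Section 4).
3. We deduce adequacy as stated in [1], for every language admitted there and with arbitrary nondeterminism in its step relation (Section 5).

We take only definitions from [1], and restate the ones we use.

**Non-goals and limitations.** Entailment in Amaryllis is defined semantically, so adequacy is a statement about the model. The validity of the individual proof rules is a separate set of results, which we neither use nor reprove. Our proof is not mechanized. The text of [1] prints no proof of adequacy, and we have not examined its Rocq scripts, so our comparison is with the development as that text describes it. We know of no other proof.

## 2 Key Ideas

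### 2.1 The Challenge of Merging Runs

It is tempting to build the run by structural induction on the derivation. At a coin flip, this yields two runs that were constructed separately. To merge them, one must keep their random identifiers apart from the new coin, replay each inside one branch of a larger space, and rearrange nested weighted sums. Each of these tasks calls for lemmas about the model.

### 2.2 Splitting Instead of Merging

We avoid these tasks by keeping all unfinished branches in a single list. An entry consists of a cylinder (the outcomes that fix finitely many given coins), its probability, and the derivation that remains to be executed there. A step picks one entry and splits it along an unused coin.

For example, suppose a program stops with probability $1/3$ and otherwise flips a fair coin. Its spaces evolve as follows:

$$
[\Omega]\ \longrightarrow\ \tfrac13[\iota_1{=}\mathsf t]+\tfrac23[\iota_1{=}\mathsf f]\ \longrightarrow\ \tfrac13[\iota_1{=}\mathsf t]+\tfrac13[\iota_1{=}\mathsf f,\iota_2{=}\mathsf t]+\tfrac13[\iota_1{=}\mathsf f,\iota_2{=}\mathsf f].
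$$

Each split shrinks the remaining derivations and preserves the weighted average of their output distributions. When no work remains, that average is the law of the final configuration.

## 3 The Model

### 3.1 Preliminaries

**Probability spaces.** Fix a countably infinite set $\mathit{Rid}$ of identifiers, and let $\mathbb B=\{\mathsf t,\mathsf f\}$ and $\Omega=\mathit{Rid}\to\mathbb B$. We write $\mathcal P(E)$ for the probability of an event $E$ in a space $\mathcal P$ over $\Omega$. The trivial space $\varepsilon$ has only the events $\emptyset$ and $\Omega$. We write $\mathcal P\sqsubseteq\mathcal Q$ if every event of $\mathcal P$ is an event of $\mathcal Q$ with the same probability.

The *support* of a space is its least event of probability 1. An *atom* is an event of positive probability whose proper sub-events are all null.

A space *ignores* $J\subseteq\mathit{Rid}$ if it is the product of a space over $(\mathit{Rid}\setminus J)\to\mathbb B$ with the trivial space over $J\to\mathbb B$. The spaces of the model are complete and ignore all but finitely many identifiers. In [1, Appendix B], spaces are compared and composed after completion. Accordingly, every construction on spaces, including this product, is understood to be followed by completion.

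**Random variables.** Distributions have finite support. A function $X$ on $\Omega$ is *measurable* in $\mathcal P$ if every $X^{-1}(v)$ is an event. It has *law* $\nu$ if, in addition, $\mathcal P(X^{-1}(v))=\nu(v)$ for all $v\in\operatorname{supp}\nu$. Laws persist along $\sqsubseteq$. They are unique, because these values of $v$ already account for mass 1.

**Operations.** We need three operations on spaces.

- The *conditioning* $\mathcal P|_Y$ gives each event $E$ of $\mathcal P$ the probability $\mathcal P(E\cap Y)/\mathcal P(Y)$.
- The *independent product* $\mathcal P\cdot\mathcal Q$ is generated by the events of both spaces, and gives $E\cap F$ the probability $\mathcal P(E)\mathcal Q(F)$ for $E$ in $\mathcal P$ and $F$ in $\mathcal Q$. This condition determines the measure, if one exists. Taking $E$ or $F$ to be $\Omega$ shows that the product extends both factors. Also, $\mathcal P\cdot\varepsilon=\mathcal P$.
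- The *weighted sum* $\bigoplus_i w_i\mathcal P_i$ is defined when the supports of the $\mathcal P_i$ are pairwise disjoint. Its events are those common to all $\mathcal P_i$, and it gives $E$ the probability $\sum_i w_i\mathcal P_i(E)$.

### 3.2 Block Spaces

A set $E$ *cuts* a set $A$ if $A\cap E$ and $A\setminus E$ are both nonempty. Take finitely many pairwise disjoint nonempty sets $A_i\subseteq\Omega$, called *blocks*, and positive weights $w_i$ summing to 1. The *block space*

$$\textstyle\sum_i w_i[A_i]$$

has as events the sets that cut no block. The probability of an event is the total weight of the blocks it contains. Terms of weight 0 are omitted throughout.

This is a complete probability space. Its atoms are the blocks and its support is their union. A function equal to $x_i$ on each $A_i$ has law $\sum_i w_i\delta_{x_i}$. In particular, $[\Omega]=\varepsilon$.

**Lemma 3.1 (Recognizing block spaces).** *Suppose that each block $A_i$ is an event of probability $w_i$ in a possibly incomplete space $\mathcal Q$, and that no event of $\mathcal Q$ cuts a block. Then the completion of $\mathcal Q$ is $\sum_i w_i[A_i]$.*

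*Proof.* The event $N=\Omega\setminus\bigcup_iA_i$ is null. A set that cuts no block is a union of blocks and a subset of $N$, so it belongs to the completion and has the required probability. Conversely, a null event of $\mathcal Q$ neither cuts nor contains a block, so it lies in $N$. Completion therefore adds no set that cuts a block. ∎

A *cylinder* is a subset of $\Omega$ obtained by fixing the values of finitely many identifiers. Suppose the blocks are cylinders and none fixes an identifier in $J$. Then $A_i=A_i^-\times(J\to\mathbb B)$, and Lemma 3.1 applies to the product of $\sum_iw_i[A_i^-]$ with the trivial space. Hence:

$$
\text{a block space of cylinders ignores every set of identifiers that no block fixes.}\tag{1}
$$

In particular, such a space belongs to the model.

### 3.3 Splitting a Block

Given an identifier $\iota$ and $0<p\le1$, put $p_{\mathsf t}=p$ and $p_{\mathsf f}=1-p$. For $X\subseteq\Omega$ and $b\in\mathbb B$, let $X_b=\{\rho\in X\mid\rho(\iota)=b\}$. The space that describes just a coin $\iota$ of bias $p$ is $\mathcal B=\sum_bp_b[\Omega_b]$.

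The collecting semantics tosses this coin inside an atom $X$ of $\mathcal P$ by forming

$$
\mathsf{split}(\mathcal P,X,\iota,p)\ \triangleq\bigoplus_{Y\text{ atom of }\mathcal P}\mathcal P(Y)\,\big(\mathcal P|_Y\cdot\mathcal B_Y\big),
$$

where $\mathcal B_X=\mathcal B$, and $\mathcal B_Y=\varepsilon$ for $Y\ne X$.

**Lemma 3.2 (Splitting).** *Let $\mathcal P=\sum_iw_i[A_i]$, and suppose $X=A_1$ is a cylinder that does not fix $\iota$. Then*

$$
\mathsf{split}(\mathcal P,X,\iota,p)=\sum_b w_1p_b[X_b]+\sum_{i\ne1}w_i[A_i].
$$

*Proof.* By Lemma 3.1, $\mathcal P|_{A_i}=[A_i]$. So for $i\neq1$, the summand is $[A_i]\cdot\varepsilon=[A_i]$.

We claim that the remaining summand $[X]\cdot\mathcal B$ equals $\mathcal Q=\sum_bp_b[X_b]$. The $X_b$ are nonempty because $X$ does not fix $\iota$. Let $E$ be an event of $[X]$ and $F$ an event of $\mathcal B$. Neither cuts a block $X_b$ of $\mathcal Q$, and such a block lies in $E\cap F$ exactly when $X\subseteq E$ and $\Omega_b\subseteq F$. Thus

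$$\mathcal Q(E\cap F)=[X](E)\,\mathcal B(F).$$

So the independent product exists: it is $\mathcal Q$ restricted to the σ-algebra generated by these $E$ and $F$. That σ-algebra contains $X_b=X\cap\Omega_b$, so by Lemma 3.1 its completion is $\mathcal Q$.

The summands have disjoint supports, so their weighted sum is defined. Its events are the sets that cut no block of any summand, and the weights multiply as stated. ∎

## 4 Language and Semantics

A *configuration* $c=(e,\sigma)$ is *final* if $e$ is a value. A language is given by an arbitrary relation $c\leadsto(c_{\mathsf t},c_{\mathsf f},p)$ with $0<p\le1$, meaning that $c$ may step to $c_b$ with probability $p_b$. The big-step semantics is generated by three rules:

$$
\frac{c\text{ final}}{c\Downarrow\delta_c}\qquad
\frac{c\leadsto(c_{\mathsf t},c_{\mathsf f},1)\quad c_{\mathsf t}\Downarrow\mu_{\mathsf t}}{c\Downarrow\mu_{\mathsf t}}\qquad
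\frac{c\leadsto(c_{\mathsf t},c_{\mathsf f},p)\quad c_{\mathsf t}\Downarrow\mu_{\mathsf t}\quad c_{\mathsf f}\Downarrow\mu_{\mathsf f}}{c\Downarrow p\mu_{\mathsf t}+(1-p)\mu_{\mathsf f}}
$$

The *size* of a derivation is the number of uses of the last two rules.

### 4.1 The Collecting Semantics

A collecting state $(\mathcal P,C)$ consists of a space and a function $C$ from $\Omega$ to configurations. It steps to $(\mathcal P',C')$ if there are an atom $X$ of $\mathcal P$, an identifier $\iota$, and $c_{\mathsf t},c_{\mathsf f},p$ such that:

- **(S1)** $\mathcal P$ ignores $\{\iota\}$;
- **(S2)** $\mathcal P'=\mathsf{split}(\mathcal P,X,\iota,p)$;
- **(S3)** $C(\rho)\leadsto(c_{\mathsf t},c_{\mathsf f},p)$ for all $\rho\in X$;
- **(S4)** $C'(\rho[\iota\mapsto b])=c_b$ for all $\rho\in X$ and all $b$ with $p_b>0$;
- **(S5)** $C'$ agrees with $C$ on every other atom of $\mathcal P$.

There is a *run* $(\mathcal P,C)\Rightarrow(\mathcal P',C')$ if finitely many steps lead from $(\mathcal P,C)$ to some $(\mathcal P',C'')$, where $C'$ agrees with $C''$ on the support of $\mathcal P'$ and $C'(\rho)$ is final for every $\rho\in\Omega$.

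### 4.2 From Derivations to Runs

**Lemma 4.1 (Executing a list of derivations).** *Let $\mathcal P=\sum_iw_i[A_i]$ be a block space of cylinders. Suppose that $C$ equals $c_i$ on $A_i$ and that $c_i\Downarrow\mu_i$, for each $i$. Then there is a run $(\mathcal P,C)\Rightarrow(\mathcal P',C')$ such that $C'$ has law $\sum_iw_i\mu_i$ in $\mathcal P'$.*

*Proof.* Fix a derivation of each $c_i\Downarrow\mu_i$. We use strong induction on the sum of their sizes.

If the sum is 0, every $c_i$ is final and $\mu_i=\delta_{c_i}$. Take no steps, and let $C'$ equal $C$ on the blocks and $c_1$ elsewhere. Its law in $\mathcal P$ is $\sum_iw_i\delta_{c_i}$.

Otherwise, renumber so that the first derivation has positive size. Its last rule supplies a step $c_1\leadsto(c_{\mathsf t},c_{\mathsf f},p)$ and, for each $b$ with $p_b>0$, a subderivation of $c_b\Downarrow\mu_b$, with $\mu_1=\sum_bp_b\mu_b$.

Let $X=A_1$. The blocks fix only finitely many identifiers, so we can choose an $\iota$ that none of them fixes. Define

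$$
\widehat{\mathcal P}=\sum_bw_1p_b[X_b]+\sum_{i\ne1}w_i[A_i].
$$

Let $\widehat C$ equal $c_b$ on $X_b$ for each $b$ with $p_b>0$, and let it equal $C$ elsewhere. Then $(\mathcal P,C)$ steps to $(\widehat{\mathcal P},\widehat C)$:

- (S1) follows from (1), and (S2) is Lemma 3.2.
- (S3) and (S5) hold by construction.
- (S4) holds because $X$ does not fix $\iota$, so $\rho\in X$ implies $\rho[\iota\mapsto b]\in X_b$.

The new blocks are again cylinders. Attach the subderivation of $c_b\Downarrow\mu_b$ to each block $X_b$, and keep the other derivations. The total size has decreased, so the induction hypothesis gives a run from $(\widehat{\mathcal P},\widehat C)$ whose final law is

$$
\sum_bw_1p_b\mu_b+\sum_{i\ne1}w_i\mu_i=\sum_iw_i\mu_i.
$$

Prefixing our step to this run completes the proof. ∎

## 5 The Logic

### 5.1 Resources and Propositions

**Resources.** Let $M$ be the underlying resource algebra. A resource $a$ has three components:

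- a *fragment* $\mathsf{frag}\,a$, which is a space or the invalid element $\bot$;
- a function $R_a:\Omega\to M$;
- an *authority* $\mathsf{auth}\,a$, which is a space, $\bot$, or $\mathsf{None}$.

Composition is componentwise. Fragments compose by independent product, giving $\bot$ if that is undefined, and the functions compose pointwise. For authorities, $\mathsf{None}$ is neutral and every other pair composes to $\bot$. The unit is $\mathbf 1=(\varepsilon,\lambda\_.\,1_M,\mathsf{None})$.

The order $a\preceq a'$ holds when:

- $\mathsf{frag}\,a\sqsubseteq\mathsf{frag}\,a'$ or $\mathsf{frag}\,a'=\bot$;
- $R_a\preceq R_{a'}$ pointwise on the support of $\mathsf{frag}\,a'$; and
- $\mathsf{auth}\,a$ is $\mathsf{None}$ or equals $\mathsf{auth}\,a'$.

A resource $a$ is *valid* if there is a space $\mathcal A$ such that $\mathsf{auth}\,a\in\{\mathsf{None},\mathcal A\}$, $\mathsf{frag}\,a\sqsubseteq\mathcal A$, and $R_a$ takes valid values on the support of $\mathcal A$.

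**Propositions.** Propositions are upward-closed predicates on resources, and $\vdash P$ means that $P$ holds on every valid resource. A pure proposition $\ulcorner\varphi\urcorner$ holds on any resource exactly when $\varphi$ is true, and quantifiers are interpreted pointwise. The other connectives we need are:

$$
\begin{aligned}
\mathsf{Own}(a')(a)&\iff a'\preceq a\\
(X\sim\nu)(a)&\iff X\text{ has law }\nu\text{ in }\mathsf{frag}\,a\\
(P*Q)(a)&\iff\exists a_1,a_2.\ a_1\cdot a_2\preceq a\wedge P(a_1)\wedge Q(a_2)\\
(P\mathrel{-\!\!*}Q)(a)&\iff\forall a'.\ (a\cdot a'\text{ valid}\wedge P(a'))\text{ implies }Q(a\cdot a')\\
(\mathsf{upd}\,P)(a)&\iff\forall K.\ K[a]\text{ valid implies }\exists a'.\ K[a']\text{ valid}\wedge P(a')
\end{aligned}
$$

In the update modality, $K$ ranges over contexts built from a hole by framing and weighted sums. We will use only the bare hole, for which $K[a]=a$.

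### 5.2 The Weakest Precondition and Its Adequacy

Write $\bullet\sigma\in M$ for the authoritative element of a state $\sigma$. We need only that it is valid. Write $|\mathcal P|$ for the restriction of $\mathcal P$ to its events of probability 0 or 1. The state interpretation and the weakest precondition are:

$$
\mathsf{si}(\mathcal P,S)\triangleq\big(|\mathcal P|,\ \lambda\rho.\,{\bullet}S(\rho),\ \mathcal P\big)\qquad\qquad
\mathsf{SI}(\mathcal P,S)\triangleq\mathsf{Own}(\mathsf{si}(\mathcal P,S))
$$

$$
\begin{aligned}
\mathsf{wp}\,E\,\{\Phi\}\triangleq{}&\forall\mathcal P_0,S_0.\ \ulcorner E,S_0\text{ measurable in }\mathcal P_0\urcorner\mathrel{-\!\!*}\mathsf{SI}(\mathcal P_0,S_0)\mathrel{-\!\!*}\\
&\forall V,\mathcal P,S.\ \ulcorner(\mathcal P_0,(E,S_0))\Rightarrow(\mathcal P,(V,S))\urcorner\mathrel{-\!\!*}\mathsf{upd}\big(\mathsf{SI}(\mathcal P,S)*\Phi(V)\big)
\end{aligned}
$$

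Lohse et al. also require $\Phi$ to respect almost-sure equality, which plays no role below.

**Theorem 5.1 (Adequacy).** *If $(e,\sigma)\Downarrow\mu$ and $\vdash\mathsf{wp}\,(\lambda\_.\,e)\,\{V.\ V\sim\mu_V\}$, then $\mu_V=\pi_V(\mu)$.*

*Proof.* Apply Lemma 4.1 to the one-block space $[\Omega]=\varepsilon$ and the constant function $\lambda\_.\,(e,\sigma)$. This gives a run to some $(\mathcal P,(V,S))$ in which $(V,S)$ has law $\mu$. Hence $V$ has law $\pi_V(\mu)$ in $\mathcal P$.

The resources $\mathbf 1$ and $a=\mathsf{si}(\varepsilon,\lambda\_.\,\sigma)$ are valid, both with witness $\mathcal A=\varepsilon$. So the weakest precondition holds on $\mathbf 1$. Instantiate its quantifiers with our run, and apply its three wands to $\mathbf 1$, $a$ and $\mathbf 1$ in turn. The premises hold because constants are measurable, $a\preceq a$, and the run exists. The successive products are $\mathbf 1$, $a$ and $a$, which are valid.

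We obtain $\mathsf{upd}(\mathsf{SI}(\mathcal P,S)*V\sim\mu_V)$ on $a$. Taking the bare hole as context yields a valid resource $r$ and resources $r_1,r_2$ with

$$
r_1\cdot r_2\preceq r,\qquad \mathsf{si}(\mathcal P,S)\preceq r_1,\qquad (V\sim\mu_V)(r_2).
$$

The second relation gives $\mathsf{auth}\,r_1=\mathcal P$. So $\mathsf{auth}(r_1\cdot r_2)$ is $\mathcal P$ or $\bot$, and by the first relation it equals $\mathsf{auth}\,r$. Since $r$ is valid, $\mathsf{auth}\,r=\mathcal P$ and $\mathsf{frag}\,r\sqsubseteq\mathcal P$. In particular $\mathsf{frag}\,r\ne\bot$, so the first relation also gives the middle step of

$$
\mathsf{frag}\,r_2\ \sqsubseteq\ \mathsf{frag}\,r_1\cdot\mathsf{frag}\,r_2\ \sqsubseteq\ \mathsf{frag}\,r\ \sqsubseteq\ \mathcal P.
$$

As $V$ has law $\mu_V$ in $\mathsf{frag}\,r_2$, it has law $\mu_V$ in $\mathcal P$. Laws are unique, so $\mu_V=\pi_V(\mu)$. ∎

Only the last two sentences depend on the form of the postcondition. For any $\Phi$, the same proof gives a pair $(V,S)$ with law $\mu$ in a space $\mathcal P$, and a resource satisfying $\Phi(V)$ whose fragment is $\sqsubseteq\mathcal P$.

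## 6 Related and Future Work

**Amaryllis.** The definitions and the statement of Theorem 5.1 are due to Lohse et al. [1], as is the plan of reaching adequacy through the collecting semantics. The one-block case of Lemma 4.1 is the forward half of their equivalence theorem for the two semantics, which we have proved here from scratch. Our argument needs neither the converse half nor their theorems on probabilistic frame-preserving updates. It also needs no general laws for rearranging products or weighted sums, and no renaming of identifiers. Lemma 3.2 is the only place where these operations are computed.

The proof of Theorem 5.1 follows the familiar pattern of adequacy proofs in Iris [6]: create the state interpretation, apply the weakest precondition, and compare a fragment with the authority.

**Spaces as partitions.** Representing discrete spaces by weighted partitions is standard. Li et al. [7] use it to model probabilistic separation, and pcOL [5] uses direct sums of disjoint spaces. The independent product comes from Lilac [3]. More recently, Li, Doenges and Azevedo de Amorim [8] simplified earlier probabilistic separation logics by categorical means, obtaining a different logic with its own weakest precondition.

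**Rewriting weighted lists.** Keeping probabilistic branches in a list without merging them is the idea behind the indexed valuations of Varacca and Winskel [9] and the multidistributions of Avanzini, Dal Lago and Yamada [10]. Lemma 4.1 applies this idea to lists of derivations, with a cylinder recording the location of each entry in $\Omega$. For probabilistic λ-calculi, Dal Lago and Zorzi [11] relate big-step and small-step semantics, and Borgström et al. [12] relate sampling-based and distribution-based semantics.

**Almost-sure termination.** Our induction relies on derivations being finite, as they are in [1]. An extension of Amaryllis to almost-surely terminating programs would need countably many blocks and a limiting argument, which we leave to future work.
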